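\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\barm}{\overline{M}}
\newcommand{\bg}{\bar g}
\newcommand{\bn}{\bar\nabla}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\Si}{\Sigma}
\newcommand{\bS}{\mathbb S}
\newcommand{\bT}{\mathbb T}
\newcommand{\bR}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ric}{\operatorname{Ric}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Positive Energy and Projective Compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a positive energy theorem for four--dimensional space--times
with negative cosmological constant which makes no assumption on the
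conformal metric at infinity. On each spherical cut of infinity, the
boundary geometry determines a four--dimensional space of spinors. If
the cut bounds a complete spacelike hypersurface satisfying the
dominant energy condition, then the holographic stress tensor defines
a non--negative quadratic form on this space. The form has rank at
least three unless the hypersurface is a slice of anti--de Sitter
space, and this bound is sharp. It follows that anti--de Sitter space
is the only Einstein space--time of negative scalar curvature with
such a hypersurface whose projective structure extends to a spherical
infinity. In the same setting, the Neumann and Robin boundary
conditions for Einstein's equations have no other solution, small or
large.
\end{abstract}

\subjclass[2020]{Primary 83C40, 53C24, 53A20; Secondary 53C18, 53C27, 83C60}

\maketitle

\section{Introduction}

In this article $\barm$ is a smooth four--manifold with boundary
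$\partial M$. Its interior $M$ carries a Lorentzian metric $g$ solving
Einstein's equations with cosmological constant $-3$, either in vacuum
or with matter that decays towards $\partial M$. The boundary plays the
role of infinity, and we ask how regularity of the interior constrains
the data that $g$ induces there.

The usual way of attaching such a boundary is \textit{conformal
compactification}, in which $r^2g$ is required to extend as a metric,
for a defining function $r$. The boundary then inherits a Lorentzian
conformal structure and a trace--free symmetric tensor $E$, the
electric part of the rescaled Weyl tensor. In the
AdS/CFT--correspondence, $-E/8\pi$ is the \textit{holographic stress
tensor}, see \cite{AM,AD}. Locally, and in the analytic vacuum case,
the two pieces of data can be chosen freely, provided that $E$ is
divergence--free \cite{FG}.

A second way is \textit{projective compactification}, in which one
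extends the unparametrised geodesics of $g$. It was developed by \v Cap
and Gover \cite{CG1,CG2,CG3}, with general relativity as one of the
intended applications. They prove in \cite{CG3} that if the projective
structure extends, the Levi--Civita connection does not, and the scalar
curvature is bounded away from zero, then $g$ is projectively compact
of order two. This settles the asymptotic form of $g$. It leaves open
which solutions of Einstein's equations have such a compactification.
As we recall below, these solutions have conformal completions with
$E=0$, but their conformal infinity is locally unrestricted.

One would like to conclude from $E=0$, by a positive energy theorem,
that $g$ is the anti--de Sitter metric. Theorems of this kind are
classical when the conformal infinity is that of anti--de Sitter space,
see \cite{GHW,Wang,CH,Maerten,CMT}. For other boundary metrics the
situation is different. In general there is no Killing field with which
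to define an energy, and when there is one, the energy may be negative
\cite{HW}. The results of Cheng and Skenderis \cite{CS} and of
Rallabhandi \cite{Ral2} assume that the boundary, or a background
metric, carries special spinors. The strongest result known to us is
the recent theorem of Chru\'sciel and Wutte \cite{CW}. They use the
twistor equation on a section of the boundary to prove positivity of a
weighted energy when the boundary is \textit{conformally static}, with
spherical sections or with toroidal sections and a compatible spin
structure.

Our main result, Theorem \ref{thm:main}, removes all assumptions on
the boundary metric. Let $S\subset\partial M$ be any spacelike
two--sphere, with future unit normal $n$ in $\partial M$. Proposition
\ref{prop:twistor} attaches to $S$ a real four--dimensional space of
spinor fields $\ep$, each of which determines a future directed null
vector field $\xi_\ep$ along $S$. These fields need not come from any
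symmetry. If $S$ bounds a complete spacelike hypersurface on which the
dominant energy condition holds, we prove that
\begin{equation}\label{intro}
-\int_SE(n,\xi_\ep)\,dA\ \geq\ 0 .
\end{equation}
Trapped inner boundaries and arbitrary further ends are allowed.
Equality for two independent spinors forces the hypersurface to be a
slice of anti--de Sitter space. Equality for a single spinor does not.

A companion identity, proved in Proposition \ref{prop:flux}, says that
the integral vanishes if $E$ is replaced by the magnetic part $B$ of
the rescaled Weyl tensor, which is a constant multiple of the
Cotton--York tensor of $\partial M$. This bears on the boundary
conditions $E+\mu B=0$, $\mu\in\bR$, under which the boundary metric is
dynamical. The Neumann case $\mu=0$ was proposed in \cite{CM}. Building
on work of Friedrich \cite{Friedrich}, Sou\^etre \cite{Souetre} proved
local well--posedness for the whole family, which is also studied by
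Wald and Wang \cite{WW}. Since the asymptotic charges vanish under such
conditions, one expects obstructions at second order of perturbation
theory around anti--de Sitter space, and we claim no novelty for that
expectation. Corollary \ref{cor:robin} is a fully non--linear
statement: for spherical infinity, there are no regular initial data at
all apart from those of anti--de Sitter space. Combining this with the
theorem of \v Cap and Gover, we answer the question on projective
compactifications for spherical infinity in Theorem \ref{thm:proj}.
Examples in Section \ref{2.7} show that this answer changes for
toroidal infinity, and in dimension five.

The proof uses the method of Witten and Nester \cite{Witten,Nester}.
The equation imposed on $\ep$ is a real form of Penrose's two--surface
twistor equation \cite{Penrose}. For conformally flat infinity, the
boundary term in Witten's argument was identified with Penrose's
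curvature integral by Kelly, see \cite{KT}. For positive cosmological
constant, Szabados and Tod \cite{ST} found that two--surface twistors
are the boundary values for which that term is finite. A related
quasi--local construction is given in \cite{Ral1}. What is new here is
the evaluation of the boundary term for an arbitrary timelike infinity
and an arbitrary cut, together with the magnetic identity and the
rigidity statements. The shear of the cut is absorbed into the twistor
equation, and it leaves no remainder in \eqref{intro}.

\section{Results}

\subsection{Conformal infinity, cuts and fillings}\label{2.1}
All objects are smooth. The signature is $(-+++)$, and $\barm$ is
oriented and time oriented. Our convention for curvature is
$(\nabla_a\nabla_b-\nabla_b\nabla_a)X^c=R_{ab}{}^c{}_dX^d$. We put
$$
W_{abcd}:=R_{abcd}+g_{ac}g_{bd}-g_{ad}g_{bc},\qquad
T:=\Ric-\tfrac12\operatorname{Scal}g-3g .
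$$
Thus $W$ vanishes exactly where $g$ has constant curvature $-1$. The
tensor $T$ is $8\pi$ times the energy--momentum tensor, and it is
obtained from $W$ in the way the Einstein tensor is obtained from $R$.
The \textit{dominant energy condition} says that $T(X,Y)\geq0$ for all
future directed causal vectors $X$ and $Y$.

We call $\barm$ a \textit{conformal completion} of $(M,g)$ if, for a
defining function $r$ of $\partial M$, the tensor $\bg:=r^2g$ extends
to a Lorentzian metric on $\barm$ and $r^{-2}T$ extends smoothly to
$\barm$. We recall some standard consequences, compare \cite{AM}. The
formula
\begin{equation}\label{ricci}
\Ric=\overline{\Ric}+2r^{-1}\bn dr+
\big(r^{-1}\operatorname{tr}_{\bg}\bn dr-3r^{-2}|dr|^2_{\bg}\big)\bg
\end{equation}
shows that $|dr|^2_{\bg}=1$ on $\partial M$. Hence $\partial M$ is
timelike, with inward unit normal $\nu:=\operatorname{grad}_{\bg}r$.
The contracted Bianchi identity shows that the Weyl tensor $\bar C$ of
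$\bg$ satisfies $\nu^a\bar C_{abcd}=0$ on $\partial M$, and in
dimension four this forces $\bar C=0$ there. So $K:=r^{-1}\bar C$ is
smooth, and on $\partial M$ we define
$$
E_{ab}:=K_{acbd}\nu^c\nu^d,\qquad B_{ab}:=(*K)_{acbd}\nu^c\nu^d ,
$$
where the Hodge star acts on the first pair of indices.

By solving a non--characteristic first order equation as in \cite{GL},
one can arrange that $|dr|^2_{\bg}=1$ near any given compact subset of
$\partial M$. We call such an $r$ \textit{geodesic}. In this case
$\bn_\nu\nu=0$, and \eqref{ricci} gives $\bn\nu=0$ at the points of
$\partial M$.

A \textit{cut} is a closed, connected, spacelike surface
$S\subset\partial M$. We write $n$ for its future unit normal in
$\partial M$ and $dA$ for its area element, both with respect to $\bg$.
A \textit{filling} of $S$ is a connected spacelike hypersurface
$\Si\subset M$, with compact and possibly empty boundary
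$\partial\Si\subset M$, which has the following properties.
\begin{itemize}
\item Near $S$, the union $\Si\cup S$ is a smooth hypersurface with
boundary $S$. It is transversal to $\partial M$ and spacelike for $\bg$.
\item The metric induced by $g$ makes $\Si$ a complete metric space,
and the dominant energy condition holds along $\Si$.
\item Each component of $\partial\Si$ is weakly future or past outer
trapped.
\end{itemize}
To explain the last condition, let $e_0$ be the future unit normal of
$\Si$, and let $e_3$ be the unit conormal of $\partial\Si$ pointing out
of $\Si$. We require that, for a choice of sign on each component, the
null normal $\ell:=\pm e_0-e_3$ has expansion
$\theta:=\operatorname{tr}k\leq0$. Here $k(X,Y):=g(\nabla_X\ell,Y)$ for
$X,Y$ tangent to $\partial\Si$. We do not assume that $\Si$ meets
$\partial M$ orthogonally, and we impose no asymptotic conditions on
its other ends.

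\subsection{Real spinors and the Witten identity}\label{2.2}
An oriented three--manifold is spin, so we can fix a spin structure on
a neighbourhood of $\Si\cup S$. We use the Clifford relation
$X\cdot X\cdot=g(X,X)$, for which there is a real spinor bundle $\bS$
of rank four. Let $e_0,\dots,e_3$ be an oriented and time oriented
orthonormal frame, and put $\ga_a:=e_a\cdot$. The vector $e_0$
determines a Euclidean product $(\ ,\ )$ on $\bS$ for which $\ga_0$ is
skew and $\ga_1,\ga_2,\ga_3$ are symmetric. The expressions
$$
\la\ph,\psi\ra:=(\ph,\ga_0\psi),\qquad J:=\ga_0\ga_1\ga_2\ga_3
$$
do not depend on the frame and are parallel. The form $\la\ ,\ \ra$ is
symplectic, and Clifford multiplication by any vector is skew for it.
The endomorphism $J$ is a complex structure which anticommutes with
Clifford multiplication by vectors and satisfies
$\la J\ph,\psi\ra=\la\ph,J\psi\ra$. Below, the indices $i,j,k,l,m$ run
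over $1,2,3$, the indices $A,B$ run over $1,2$, and repeated indices
are summed.

A spinor $\psi$ defines a vector $\xi_\psi$ by
$g(\xi_\psi,X)=\la\psi,X\cdot\psi\ra$. Its components are
$\xi^0=|\psi|^2$ and $\xi^i=(\psi,\ga_0\ga_i\psi)$. The operators
$\ga_0\ga_i$ are anticommuting Hermitian involutions of
$(\bS,J)\cong\mathbb C^2$, so they are Pauli matrices. It follows that,
for $\psi\neq0$, the vector $\xi_\psi$ is future directed and null, and
that
\begin{equation}\label{null}
\xi_\psi\cdot\psi=\xi_\psi\cdot J\psi=0 .
\end{equation}

The \textit{Killing connection} $D_X:=\nabla_X+\frac12X\cdot$ preserves
$\la\ ,\ \ra$. Its curvature $\cF$, and the derivative of $J$, are
given by
\begin{equation}\label{curv}
\cF_{ab}=\tfrac14W_{abcd}\ga^c\ga^d,\qquad D_XJ=X\cdot J .
\end{equation}
For a spinor field $\psi$ along $\Si$, the Nester two--form is
$$
N_\psi:=\la\psi,DJ\wedge D\psi\ra .
$$
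Along $\Si$ we take $e_0$ to be the unit normal, and we put
$\cD\psi:=\ga_iD_i\psi$ and $|D\psi|^2:=\sum_i|D_i\psi|^2$. The
following identities are well known \cite{GHW,GHHP}. We derive them in
our conventions, because the signs matter.

\begin{lemma}\label{lem:witten}
(1) On $\Si$ we have
$$
dN_\psi=\big(|D\psi|^2-|\cD\psi|^2+\tfrac12T(e_0,\xi_\psi)\big)\vol_\Si .
$$
(2) If $\ell\cdot\psi=0$ along $\partial\Si$, then for an oriented
orthonormal frame $e_1,e_2$ of $\partial\Si$ we have
$$
\ell\cdot D_A\psi=-k_{AB}\ga_B\psi,\qquad
N_\psi(e_1,e_2)=\tfrac12\theta|\psi|^2 .
$$
\end{lemma}
\begin{proof}
(1) The covariant exterior derivative of $DJ$ is $[\cF,J]=0$. Hence
$$
dN_\psi=\la D\psi\wedge DJ\wedge D\psi\ra-\la\psi,DJ\wedge\cF\psi\ra .
$$
Put $\ga_{jk}:=\frac12[\ga_j,\ga_k]$. Since
$\ga_0\ga_iJ=\frac12\epsilon_{ijk}\ga_{jk}$, the value of this form on
$(e_1,e_2,e_3)$ is
$$
-(D_j\psi,\ga_{jk}D_k\psi)-\tfrac12(\psi,\ga_{jk}\cF_{jk}\psi).
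$$
The first term equals $|D\psi|^2-|\cD\psi|^2$, because
$\ga_{jk}=\ga_j\ga_k-\delta_{jk}$. For the second, the curvature
symmetries of $W$ give
\begin{align*}
W_{jklm}\ga_{jk}\ga_l\ga_m&=-2W_{jkjk}=-4T_{00},\\
2W_{jk0l}\ga_{jk}\ga^0\ga_l&=4W_{jk0k}\ga^0\ga_j=-4T_{0j}\ga_0\ga_j .
\end{align*}
So $\ga_{jk}\cF_{jk}=-T_{00}-T_{0j}\ga_0\ga_j$, which proves (1).

(2) We have $\nabla_A\ell=k_{AB}e_B$ modulo $\ell$, and $\ell\cdot$
anticommutes with $\ga_A$. Differentiating $\ell\cdot\psi=0$ thus gives
the first formula. The sum of $\ell\cdot$ and its transpose is
$-2\ga_3$, so $-(\psi,\ga_3\ph)=\frac12(\psi,\ell\cdot\ph)$ for every
$\ph$. Therefore
$$
N_\psi(e_1,e_2)=-(\psi,\ga_3\ga_AD_A\psi)
=-\tfrac12(\psi,\ga_A\ell\cdot D_A\psi)
=\tfrac12k_{AB}(\psi,\ga_A\ga_B\psi),
$$
and the second formula follows since $k$ is symmetric.
\end{proof}

\subsection{Twistors on a cut}\label{2.3}
We identify the spinor bundles of conformally related metrics by
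rescaling orthonormal frames. This preserves $\la\ ,\ \ra$, $(\ ,\ )$
and $J$. In this section and the next, Clifford multiplication and the
vector $\xi_\ep$ refer to $\bg$. The spin connection of $e^{2f}\bg$ is
\begin{equation}\label{confspin}
\bn_X+\tfrac14(X\cdot U\cdot{}-U\cdot X\cdot{}),\qquad
U=\operatorname{grad}_{\bg}f .
\end{equation}

Along $\partial M$, let $\bS^\pm$ be the eigenbundles of $\nu\cdot$ for
the eigenvalues $\pm1$. They have rank two, and they are interchanged
by $J$ and by vectors tangent to $\partial M$. For $\ep\in\bS^+$ we
have $\bg(\xi_\ep,\nu)=\la\ep,\ep\ra=0$, so $\xi_\ep$ is tangent to
$\partial M$.

A \textit{twistor} on a cut $S$ is a section $\ep$ of $\bS^+|_S$ such
that, for some spinor field $\eta$ along $S$,
\begin{equation}\label{twistor}
\bn_X\ep+X\cdot\eta=0\qquad\text{for all }X\in TS .
\end{equation}
We write $\bT(S)$ for the real vector space of twistors, and we define
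the \textit{energy form} on it by
\begin{equation}\label{Hdef}
H(\ep):=-\int_SE(n,\xi_\ep)\,dA .
\end{equation}
These notions are conformally invariant. Indeed, replace $\bg$ by
$e^{2f}\bg$ and $\ep$ by $e^{f/2}\ep$. By \eqref{confspin}, $\bn_X\ep$
is replaced by $e^{f/2}(\bn_X\ep+\frac12X\cdot U\cdot\ep)$, so
solvability of \eqref{twistor} is preserved. The vector $\xi_\ep$ does
not change, while $E$, $n$ and $dA$ are multiplied by $e^{-f}$,
$e^{-f}$ and $e^{2f}$. If $r$ is geodesic, then $\partial M$ is totally
geodesic for $\bg$ and $\bn$ restricts to the spin connection of
$\partial M$ on $\bS^+$. So $\bT(S)$ and the fields $\xi_\ep$ depend
only on the cut, its spin structure, and the conformal structure of
$\partial M$.

The proof of the next result is the argument behind automatic
transversality of pseudoholomorphic spheres \cite{HLS}. It shows that
no genericity assumption on the cut is needed.

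\begin{prop}\label{prop:twistor}
If $S$ is a sphere, then $\bT(S)$ has dimension four. For any basis
$\ep_1,\dots,\ep_4$, the vector field $\xi_{\ep_1}+\dots+\xi_{\ep_4}$ is
future directed and timelike at every point of $S$.
\end{prop}
\begin{proof}
Take $r$ geodesic, and let $e_1,e_2$ be an oriented $\bg$--orthonormal
frame of $S$. Then $\mathrm i:=\ga_2\ga_1$ makes $\bS^+|_S$ into a
complex line bundle. Eliminating $\eta$ from \eqref{twistor} gives
$\ga_1\bn_1\ep=\ga_2\bn_2\ep$, or equivalently
\begin{equation}\label{CR}
\bn_1\ep+\mathrm i\,\bn_2\ep=0 .
\end{equation}
Since $\bn$ is a real connection on $\bS^+|_S$, this is a real linear
Cauchy--Riemann equation.

Write $\xi_\ep=|\ep|^2n+V_\ep$ with $V_\ep\in TS$. Then
$|V_\ep|=|\ep|^2$, because $\xi_\ep$ is null. From
$V_\ep^A=(\ep,n\cdot\ga_A\ep)$ one reads off that multiplying $\ep$ by
$e^{\mathrm it}$ rotates $V_\ep$ by the angle $2t$. Hence the square of
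the line bundle $\bS^+|_S$ is $TS$, and $\bS^+|_S$ has degree one.

We use two facts on real linear Cauchy--Riemann operators on line
bundles, see \cite[Section 2.3 and Appendix C]{MS}. First, for degree
$d$ over the sphere the real index is $2d+2$. Thus $\dim\bT(S)\geq4$.
Second, each zero of a non--trivial solution is isolated and has a
finite order, which is equal to its local degree. As the degree is one,
a non--trivial twistor cannot vanish to second order at any point $p$.
If $\ep(p)=0$, then $\bn\ep(p):T_pS\to\bS^+_p$ is complex linear by
\eqref{CR}. So the twistors vanishing at $p$ form a space of dimension
at most two. It follows that $\dim\bT(S)=4$, and that evaluation maps
$\bT(S)$ onto $\bS^+_p$.

In particular, the values at $p$ of a basis contain two spinors which
are independent over $\bR$. Their null vectors are not parallel, so the
sum in the statement is timelike.
\end{proof}

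In terms of the intrinsic geometry of $S$, equation \eqref{CR} has the
form $\bar\partial\ep=\sigma\bar\ep$. Here $\sigma$ is a constant
multiple of the shear of $S$, that is, of its trace--free second
fundamental form in $\partial M$. The shear vanishes for a static
section of a conformally static boundary. In that case the twistors are
the holomorphic sections. Choosing $\bg$ so that $S$ is round, one then
has $\sum_k\xi_{\ep_k}=n$ for a suitable basis, and $\sum_kH(\ep_k)$ is
a weighted energy of the kind considered in \cite{CW}.

\subsection{The boundary integrals}\label{2.4}
The next result is the main step. A direct expansion of $N_\psi$
contains divergent terms and depends on several orders of the metric.
We avoid it by integrating by parts along the surfaces which
approximate the cut. Let $r$ be geodesic near $S$. For small $t>0$, let
$S_t$ be the level set $\{r=t\}$ in a collar of $S$ in $\Si$. We orient
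it as the boundary of the side $r\geq t$.

\begin{prop}\label{prop:flux}
For each $\ep\in\bT(S)$ there is a spinor field $\psi_0$ along $\Si$,
which depends linearly on $\ep$ and vanishes outside a collar of $S$,
with the following properties.

(1) The field $r^{1/2}\psi_0$ extends smoothly to $S$, with boundary
value $\ep$. The functions $|D\psi_0|^2$ and $T(e_0,\xi_{\psi_0})$,
formed with $g$, are integrable over $\Si$.

(2) $\lim_{t\to0}\int_{S_t}N_{\psi_0}=\frac12H(\ep)$.

\noindent Moreover, every twistor satisfies
\begin{equation}\label{magnetic}
\int_SB(n,\xi_\ep)\,dA=0 .
\end{equation}
\end{prop}
\begin{proof}
Since $r$ is geodesic, the eigenbundles $\bS^\pm$ of $\nu\cdot$ are
defined on a neighbourhood of $S$ in $\barm$. They are parallel along
$\partial M$ and along the integral curves of $\nu$. In particular, the
field $\eta=-\ga_1\bn_1\ep$ in \eqref{twistor} lies in $\bS^-$. Extend
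$\eta$ to a section of $\bS^-$ over a neighbourhood of $S$ in
$\partial M$. Extend $\ep$ to a section of $\bS^+$ over this
neighbourhood in such a way that $\bn_n\ep=-n\cdot\eta$ along $S$. Then
extend both fields into $M$ by parallel transport along $\nu$. These
choices can be made linearly in $\ep$. Near $S$ we put
$$
\psi_0:=r^{-1/2}\ep+r^{1/2}\eta ,
$$
and we cut this off further inside.

By \eqref{confspin} with $f=-\log r$, the Killing connection of $g$ is
$$
D_\nu=\bn_\nu+\tfrac1{2r}\nu\cdot{},\qquad
D_X=\bn_X+\tfrac1{2r}X\cdot(1-\nu\cdot{})\quad\text{for }X\perp\nu .
$$
Near $S$ we therefore get $D_\nu\psi_0=0$ and
$$
D_X\psi_0=r^{-1/2}(\bn_X\ep+X\cdot\eta)+r^{1/2}\bn_X\eta
\quad\text{for }X\perp\nu .
$$
The bracket is smooth and vanishes at the points of $S$. Since $r$
restricts to a defining function for $S$ in $\Si\cup S$, we obtain
\begin{equation}\label{decay}
D_X\psi_0=O(r^{1/2})\quad\text{along }\Si
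\end{equation}
for every smooth vector field $X$ on $\barm$. Unit vectors for $g$ are
$r$ times unit vectors for $\bg$, so $|D\psi_0|^2=O(r^3)$. The
components of $T$ in a $g$--orthonormal frame adapted to $\Si$ are
$O(r^4)$, and $|\psi_0|^2=O(r^{-1})$, so also
$T(e_0,\xi_{\psi_0})=O(r^3)$. As $\vol_\Si$ is $r^{-3}$ times a smooth
form, (1) follows.

Since $D$ preserves $\la\ ,\ \ra$, we have the identities
\begin{align*}
d\la\psi_0,JD\psi_0\ra&=\la D\psi_0\wedge JD\psi_0\ra+N_{\psi_0}
 +\la\psi_0,J\cF\psi_0\ra,\\
d\la\psi_0,D\psi_0\ra&=\la D\psi_0\wedge D\psi_0\ra
 +\la\psi_0,\cF\psi_0\ra .
\end{align*}
We integrate them over the closed surface $S_t$. By \eqref{decay}, the
first term on each right hand side contributes $O(t)$. Hence
\begin{equation}\label{penrose}
\int_{S_t}N_{\psi_0}=-\int_{S_t}\la\psi_0,J\cF\psi_0\ra+O(t),\qquad
\int_{S_t}\la\psi_0,\cF\psi_0\ra=O(t).
\end{equation}
The tensor $W$ is the sum of the Weyl tensor $r^{-2}\bar C=r^{-1}K$ of
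$g$ and of terms built from $g\otimes T$, which are bounded. So in a
$\bg$--orthonormal frame, \eqref{curv} reads
$\cF_{ab}=\frac r4K_{abcd}\ga^c\ga^d+O(r^2)$. Along $S$ we use the
oriented frame with $e_0=n$, with $e_1,e_2$ tangent to $S$, and with
$e_3=-\nu$. It differs from a frame adapted to $\Si$ by a boost in the
normal plane of $S$, so $e_1,e_2$ gives the limiting orientation of the
$S_t$. The two curvature integrands in \eqref{penrose} thus converge
uniformly to $P\,dA$ and $Q\,dA$, where
$$
P=\tfrac14K_{12cd}\la\ep,J\ga^c\ga^d\ep\ra,\qquad
Q=\tfrac14K_{12cd}\la\ep,\ga^c\ga^d\ep\ra .
$$

We have $\ga_3\ep=-\ep$, and $\ga_3$ is skew for $\la\ ,\ \ra$. Hence
$\la\ep,L\ep\ra=0$ for every $L$ which commutes with $\ga_3$. So only
the terms with $c,d\neq3$ contribute to $P$, and only the others
contribute to $Q$. Write $\xi=\xi_\ep$. From
$$
J\ga^1\ga^2=-\ga_0\ga_3,\qquad J\ga^0\ga^1=-\ga_2\ga_3,\qquad
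J\ga^0\ga^2=\ga_1\ga_3
$$
we get
$$
P=\tfrac12\big(-K_{1212}\xi^0+K_{1201}\xi^2-K_{1202}\xi^1\big).
$$
Since $K$ is trace--free, we have $K_{1212}=-E_{00}$,
$K_{1201}=E_{02}$ and $K_{1202}=-E_{01}$. Thus $P=\frac12E(n,\xi)$, and
the first formula in \eqref{penrose} gives (2). Finally,
$Q=-\frac12K_{12c3}\xi^c$. Up to a sign fixed by the convention for
$*$, this is $\frac12(*K)_{03c3}\xi^c=\frac12B(n,\xi)$. So the second
formula in \eqref{penrose} gives \eqref{magnetic}.
\end{proof}

Only a collar of $S$ was used in this proof, so \eqref{magnetic} holds
whether or not $S$ has a filling.

\subsection{The main result}\label{2.5}
By anti--de Sitter space we mean the simply connected model
$\bR\times\mathbb H^3$, with the metric
$-\cosh^2\!\varrho\,dt^2+g_{\mathbb H^3}$, where $\varrho$ is the
distance from a point of $\mathbb H^3$. We call a filling $\Si$ an
\textit{anti--de Sitter slice} if it has the following properties. Its
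boundary $\partial\Si$ is empty, $W$ vanishes at all of its points, and
it is isometric, with its second fundamental form, to a spacelike graph
over all of $\mathbb H^3$ in this model.

\begin{thm}\label{thm:main}
Let $\barm$ be a conformal completion of a four--dimensional
space--time $(M,g)$, with arbitrary conformal structure on $\partial M$.
Let $S\subset\partial M$ be a cut with a filling $\Si$, and give $S$ a
spin structure induced from $\Si$.

(1) Every twistor $\ep\in\bT(S)$ satisfies
$$
H(\ep)=-\int_SE(n,\xi_\ep)\,dA\geq0 .
$$

(2) Suppose that $S$ is a sphere, so that $\dim\bT(S)=4$. Then either
$H$ has rank at least three, or $H=0$ and $\Si$ is an anti--de Sitter
slice.

In particular, if $S$ is a sphere and $\xi$ is one of the timelike
fields from Proposition \ref{prop:twistor}, then
$-\int_SE(n,\xi)\,dA\geq0$, with equality if and only if $\Si$ is an
anti--de Sitter slice.
\end{thm}
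\begin{proof}
(1) Call a spinor field along $\Si$ \textit{admissible} if it is smooth
and satisfies $\ell\cdot\psi=0$ on $\partial\Si$. For such a field put
$$
q(\psi):=\int_\Si\big(2|D\psi|^2+T(e_0,\xi_\psi)\big)
-\int_{\partial\Si}\theta|\psi|^2 .
$$
By the definition of a filling, each of the three terms is the integral
of a pointwise non--negative quadratic form. Let $\ph$ be admissible
with compact support, and let $\psi_0$ be as in Proposition
\ref{prop:flux}. That proposition, Lemma \ref{lem:witten} and Stokes'
theorem give
\begin{gather}
q(\ph)=2\|\cD\ph\|^2_{L^2},\label{q1}\\
q(\psi_0+\ph)=2\|\cD(\psi_0+\ph)\|^2_{L^2}+H(\ep).\label{q2}
\end{gather}

We have $\cD=\cD_0+\frac32$, where $\cD_0:=\ga_i\nabla_i$. The operator
$\cD_0$ differs from the intrinsic Dirac operator of $\Si$ by a
function times $\ga_0$. Since the $\ga_i$ are symmetric and $\ga_0$ is
skew, it is formally skew--adjoint. The boundary condition can be
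written as $\chi\psi=\psi$, where $\chi=\pm\ga_3\ga_0$ is a symmetric
involution which anticommutes with $\ga_3$ and commutes with $\ga_1$
and $\ga_2$. This is a local elliptic boundary condition which
coincides with its adjoint condition. We use the following result for
such conditions on complete manifolds with compact boundary, see
\cite{BB}: the operator $\cD_0$ is essentially skew--adjoint on
compactly supported admissible fields, and an element of the domain of
its closure is admissible if its image under $\cD_0+c$ is smooth, for
some constant $c$.

As the closure of $\cD_0$ is skew--adjoint, the closure of
$\cD_0+\frac32$ is a bijection onto $L^2$. By Proposition
\ref{prop:flux}, $\cD\psi_0$ lies in $L^2$. So there is an admissible
$\ph\in L^2$ with $\cD\ph=-\cD\psi_0$, depending linearly on $\ep$.
Moreover, there are compactly supported admissible fields $\ph_j$ with
$\ph_j\to\ph$ and $\cD\ph_j\to\cD\ph$ in $L^2$. By \eqref{q1}, this
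sequence is Cauchy for the seminorm $q^{1/2}$. In particular it
converges to $\ph$ in $H^1$, and hence in $L^2(\partial\Si)$. Fatou's
lemma then gives $q(\ph_j-\ph)\to0$. Putting $\psi_\ep:=\psi_0+\ph$ and
passing to the limit in \eqref{q2}, we arrive at
\begin{equation}\label{massformula}
H(\ep)=q(\psi_\ep)\geq0 .
\end{equation}

(2) The linear map $\ep\mapsto\psi_\ep$ is injective, because
$\ph\in L^2$, while $\psi_0\notin L^2$ for $\ep\neq0$. Suppose that $H$
has rank at most two. Then \eqref{massformula} provides two linearly
independent admissible fields $\psi_1$ and $\psi_2$ which are parallel
for $D$ along $\Si$. Since $\Si$ is connected, they are independent at
each point.

We claim that $\psi_1,J\psi_1,\psi_2,J\psi_2$ form a frame of $\bS$
over a dense subset of $\Si$. Otherwise there is an open set on which
$\psi_2=a\psi_1+bJ\psi_1$, with smooth real functions $a$ and $b$. For
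$X$ tangent to $\Si$, \eqref{curv} then gives
$$
0=D_X\psi_2=da(X)\psi_1+db(X)J\psi_1+bX\cdot J\psi_1 .
$$
Multiplying by $\xi_{\psi_1}$ and using \eqref{null}, we get
$b\,g(\xi_{\psi_1},X)=0$. A non--zero null vector is not normal to a
spacelike hypersurface, so $b=0$. This contradicts the independence of
$\psi_1$ and $\psi_2$, and proves the claim.

For $X,Y$ tangent to $\Si$, the endomorphism $\cF(X,Y)$ annihilates
$\psi_1$ and $\psi_2$ and commutes with $J$. So it vanishes, which
means that $W_{ijcd}=0$. In particular $T_{00}=0$, and the dominant
energy condition gives $T=0$. Thus $W$ is trace--free along $\Si$, and
its remaining components $W_{0i0j}=W_{kikj}$ vanish as well. So $W=0$
along $\Si$. By continuity $K=0$ along $S$, and hence $H=0$.

Suppose next that $\Gamma$ is a component of $\partial\Si$. Lemma
\ref{lem:witten}(2) gives $k_{AB}\ga_B\psi_1=0$, so $k=0$. The second
fundamental form of $\Gamma$ in $M$ therefore takes values in the null
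line $\bR\ell$, and by the Gauss equation $\Gamma$ has curvature $-1$.
On the other hand, $\ga_1$ and $\ga_2$ act on the plane
$\ker(\ell\cdot{})$ as anticommuting symmetric involutions. So the
vector field $(\psi_1,\ga_A\psi_1)e_A$ on $\Gamma$ has length
$|\psi_1|^2\neq0$, and $\Gamma$ has Euler characteristic zero. This
contradicts the Gauss--Bonnet theorem. Hence $\partial\Si=\emptyset$.

The equations $W_{ijcd}=0$ are the Gauss and Codazzi equations for a
spacelike hypersurface in a space--time of curvature $-1$. So the
universal cover $\widetilde\Si$ has an isometric immersion into
anti--de Sitter space with the given second fundamental form. Its
projection to $\mathbb H^3$ is a local diffeomorphism which does not
decrease lengths. Since $\widetilde\Si$ is complete, this projection is
a covering, and thus a diffeomorphism. Finally, a closed collar
$S\times(0,\delta]$ of $S$ in $\Si$ is simply connected. Its lifts are
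disjoint, closed, non--compact subsets of $\widetilde\Si\cong\bR^3$
with compact frontier, one for each element of $\pi_1(\Si)$. As $\bR^3$
has only one end, $\pi_1(\Si)$ is trivial. So $\Si$ is an anti--de
Sitter slice.

The last assertion follows, since the integral in it is
$\sum_kH(\ep_k)$.
\end{proof}

\subsection{Boundary conditions and projective compactness}\label{2.6}
By \eqref{magnetic}, the energy form does not change if a constant
multiple of $B$ is added to $E$.

\begin{cor}\label{cor:robin}
Let $S$ be a spherical cut with a filling $\Si$, and let $\mu\in\bR$.
Suppose that $(E+\mu B)(n,\xi)\geq0$ for all future directed null
vectors $\xi$ tangent to $\partial M$ at points of $S$. Then $\Si$ is
an anti--de Sitter slice. In particular, this conclusion holds if
$E+\mu B=0$ along $S$.
\end{cor}
\begin{proof}
For each twistor we have
$H(\ep)=-\int_S(E+\mu B)(n,\xi_\ep)\,dA\leq0$. So $H=0$ by part (1) of
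Theorem \ref{thm:main}, and part (2) applies.
\end{proof}

Thus the Neumann and Robin conditions at a spherical infinity exclude
gravitational waves, black holes and matter alike, within the class of
fillings considered here. If $M$ is foliated by fillings of such cuts,
then $g$ has constant curvature everywhere.

We now turn to projective compactifications. In the next theorem no
conformal completion is assumed. Recall that the projective structure
of $g$ \textit{extends} to $\barm$ if, near each boundary point, some
torsion--free connection which is smooth up to the boundary has the
same unparametrised geodesics in $M$ as $g$. Assume that this holds,
that the Levi--Civita connection extends to no neighbourhood of a
boundary point, and that $\Ric=-3g$. The second assumption is automatic
if $g$ is geodesically complete. By Theorem 5 and Corollary 6 of
\cite{CG3}, for any defining function $\rho$ we then have
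\begin{equation}\label{projform}
g=\frac{d\rho^2}{4\rho^2}+\frac h\rho ,
\end{equation}
where $h$ is smooth up to the boundary and non--degenerate on
$T\partial M$. The restriction of $h$ defines a Lorentzian conformal
structure on $\partial M$.

\begin{thm}\label{thm:proj}
Let $g$ be a Lorentzian metric with $\Ric=-3g$ on the interior of a
four--manifold $\barm$, with the following properties.
\begin{itemize}
\item The projective structure of $g$ extends to $\barm$, and the
Levi--Civita connection extends to no neighbourhood of a boundary
point.
\item There are a spacelike two--sphere $S\subset\partial M$ and a
connected, complete, spacelike hypersurface $\Si\subset M$, whose
boundary is empty or compact and trapped as in Section \ref{2.1}. Near
$S$, the union $\Si\cup S$ is a smooth hypersurface with boundary $S$,
transversal to $\partial M$.
\end{itemize}
Then $\Si$ is an anti--de Sitter slice. Consequently, every globally
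hyperbolic open subset of $M$ which has $\Si$ as a Cauchy surface is
isometric to an open subset of anti--de Sitter space.
\end{thm}
\begin{proof}
We pass to the square root of the defining function, compare
\cite{FG}. Identify a neighbourhood of $S$ in $\barm$ with
$[0,\delta^2)\times U$, where $U\subset\partial M$ is open, and let
$\rho$ be the first coordinate. Define
$\pi:(-\delta,\delta)\times U\to\barm$ by $\pi(r,x)=(r^2,x)$. By
\eqref{projform},
$$
\bg:=r^2\pi^*g=dr^2+\pi^*h .
$$
This is smooth and invariant under $r\mapsto-r$, and along $r=0$ it
equals the Lorentzian metric $dr^2+h|_{TU}$. So attaching the half
$r\geq0$ to $M$ by means of $\pi$ gives a conformal completion with
boundary $U$, and $\nu=\partial_r$ along $U$.

Let $X$ and $Y$ be vector fields on $U$. The function
$\bar C(X,\partial_r,Y,\partial_r)$ is even in $r$ and vanishes at
$r=0$. Hence it is $O(r^2)$, which means that $E=0$.

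Near a point of $S$, we can write $\Si\cup S=\{f(\rho,x)=0\}$ with
$d_xf\neq0$. Its preimage $\{f(r^2,x)=0\}$ is smooth, and its tangent
space along $S$ is $\bR\partial_r\oplus TS$, which is spacelike for
$\bg$. So $\Si$ is a filling of $S$, and Corollary \ref{cor:robin}
applies with $\mu=0$. The last assertion follows from uniqueness of the
maximal Cauchy development \cite{CBG}.
\end{proof}

The reflection symmetry in this proof can be dispensed with if both
sides of infinity are regular. This gives a result on almost Einstein
structures in the sense of \cite{Gover}.

\begin{cor}\label{cor:almost}
Let $(N,\bg)$ be an oriented and time oriented Lorentzian
four--manifold. Let $s$ be a smooth function on $N$ for which $0$ is a
regular value, and suppose that $g=s^{-2}\bg$ satisfies $\Ric=-3g$ away
from $Z=s^{-1}(0)$. Let $\overline\Si\subset N$ be a closed, connected,
spacelike hypersurface. If a component $S$ of $\overline\Si\cap Z$ is a
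sphere, then it is the only component, and it divides $\overline\Si$
into two anti--de Sitter slices.
\end{cor}
\begin{proof}
The two components $\Si_\pm$ of $\overline\Si\setminus Z$ which are
adjacent to $S$ are fillings of $S$, for the defining functions
$\pm s$. The two sides have opposite tensors $K$, and hence opposite
tensors $E$. They also have opposite normals $\nu$. If $\ep$ is a
twistor for one side, then $J\ep$ is a twistor for the other, and
$\xi_{J\ep}=\xi_\ep$. So the two energy forms satisfy
$H_-(J\ep)=-H_+(\ep)$. Both are non--negative, so both vanish. By
Theorem \ref{thm:main}, $\Si_+$ and $\Si_-$ are anti--de Sitter slices,
and in particular they have no further ends.
\end{proof}

\subsection{Sharpness}\label{2.7}
We first show that rank three occurs in Theorem \ref{thm:main}, even in
vacuum and for a filling diffeomorphic to $\bR^3$ with a smooth
spherical cut. We use Siklos waves \cite{Siklos}, whose boundary
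geometries are also considered in \cite{CW}. With $u=t-y$ and $v=t+y$,
let
$$
g=z^{-2}\big(-du\,dv+dx^2+dz^2+a(u)f(x,z)\,du^2\big),\qquad z>0 .
$$
This satisfies $\Ric=-3g$ if $f_{xx}+f_{zz}-2f_z/z=0$. Take a non--zero
function $a$ supported in $[-1,1]$, and put
$$
f(x,z):=\int_0^\infty b(\kappa)\cos(\kappa x)(1+\kappa z)
e^{-\kappa z}\,d\kappa ,
$$
where $b\in C^\infty_c((0,\infty))$ is non--zero and so small that
$|af|\leq\frac12$. Then $f$ solves the equation, and it decreases
rapidly with all its derivatives on the half plane $z\geq0$.

The hypersurface $\Si=\{t=0\}$ is spacelike, and we have to check
smoothness at its point at infinity. Write $p=(t,y,x,z)$, and let
$p^2$ be its Minkowski square. The components of $p'=p/p^2$ are
coordinates around that point in the conformal completion of anti--de
Sitter space. Near $p'=0$, the original chart is the region where
$w:=(p')^2$ is positive. There $p^2=1/w$, and on the support of $a$ we
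have $|uv|\leq|v|\leq1/(2w)$ once $p'$ is small. Hence
$x^2+z^2=p^2+uv\geq1/(2w)$. All derivatives of $p$ with respect to $p'$
are bounded by powers of $1/w$. So the perturbation $af\,du^2$ vanishes
to infinite order as $w\to0$, and it extends smoothly by zero. Thus
$\Si$ is a filling of a spherical cut $S$.

The tensor $E$ is a non--zero constant multiple of
$a(u)f_{zzz}(x,0)\,du^2$. It does not vanish identically on $S$, so
$\Si$ is not an anti--de Sitter slice. The boundary metric has a
parallel spinor $\ep$ with $\xi_\ep=\partial_v$. Its components in the
frame $\partial_v$, $\partial_x$, $\partial_u+af\partial_v$ are
constant and the same as for $a=0$. For $a=0$ it extends to a smooth
twistor on $S$, and by the infinite order vanishing above, this remains
true for our metric. Since $du(\partial_v)=0$, we get $H(\ep)=0$. By
Theorem \ref{thm:main}, $H$ has rank exactly three.

Next, the restriction to spheres is necessary. For the Horowitz--Myers
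metric \cite{HM}, whose cuts are tori, and for the Kottler black holes
of negative mass, whose cuts have higher genus, the static cuts satisfy
$E(n,\xi)>0$ for all future directed causal $\xi\neq0$. So no choice of
a non--zero field of this kind gives an inequality like \eqref{intro}.
Theorem \ref{thm:proj} also fails for tori. Consider
$$
g=\frac{ds^2}V+V(d\phi+2t\,dx)^2+(s^2+1)(-dt^2+dx^2),\qquad
V=\frac{s^4+6s^2-3}{s^2+1}.
$$
This is an analytic continuation of one of the metrics in \cite{PP},
and it satisfies $\Ric=-3g$. Let $s_0$ be the positive zero of $V$,
which is simple. Take $s\geq s_0$, let $\phi$ have period
$4\pi/V'(s_0)$, and let $x$ be periodic. We obtain a smooth
space--time, foliated by the complete spacelike solid tori
$\{t=\text{const}\}$. Since $V$ is even, $g$ has the form
\eqref{projform} with $\rho=s^{-2}$, so it is projectively compact by
\cite{CG1}. The metric $-dt^2+dx^2+(d\phi+2t\,dx)^2$ at infinity is
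homogeneous and not conformally flat. So $B$ vanishes nowhere, and the
curvature of $g$ is not constant along any of the slices.

Finally, Theorem \ref{thm:proj} has no analogue in dimension five. The
Schwarzschild--anti--de Sitter metric
$-V\,dt^2+V^{-1}ds^2+s^2g_{S^3}$, with $V=s^2+1-ms^{-2}$ and $m>0$,
again has the form \eqref{projform} with $\rho=s^{-2}$. Its static
slices are complete, with a marginally trapped inner boundary and a
round sphere at infinity.

\end{document}
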